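# Topological groupoids with involution and real Artin stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Ambrosi and de Gaay Fortman identified the real locus of a separated Deligne–Mumford stack with the fixed locus of the topological groupoid of an étale presentation. We extend this to every algebraic stack with quasi-separated diagonal and every flat or proper cover. We determine exactly which quasi-compact covers of a separated stack can be used, and show that the statement fails without the hypothesis on the diagonal. For stacks of finite presentation, we prove that the real locus, which is usually not Hausdorff, has the weak homotopy type of a finite CW complex. Finally, we extend their covering theorem to good moduli spaces and to non-constant automorphism groups.*

## 1 Introduction

This paper concerns the space $|\mathcal X(\mathbb R)|$ of isomorphism classes of real objects of an algebraic stack $\mathcal X$. Ambrosi and de Gaay Fortman prove two theorems about it when $\mathcal X$ is a separated Deligne–Mumford stack of finite type. First, it is the fixed locus of the topological groupoid with involution defined by an étale presentation [AGF25a, Theorem 1.4]. Second, if the automorphism groups have constant order, its map to the real locus of the coarse moduli space is open and a covering of its image [AGF25a, Theorem 1.5]. We prove sharper forms of both theorems for Artin stacks, together with a finiteness theorem for the space they describe.

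**1.1 Real moduli spaces beyond the Deligne–Mumford case.** Stacks of vector bundles, of quiver representations or of hypersurfaces are typically neither separated nor Deligne–Mumford. Their real loci still carry a real analytic topology [GF22], recalled in Section 1.7. These spaces have non-closed points, so they cannot be triangulated. It is not even evident that their singular cohomology is finitely generated.

**1.2 The groupoid of fixed points of a real Artin stack.** Let $G=\mathrm{Gal}(\mathbb C/\mathbb R)=\langle\sigma\rangle$, and let $\mathcal X$ be an algebraic stack locally of finite type over $\mathbb R$. A *cover* of $\mathcal X$ is a surjective morphism $p\colon U\to\mathcal X$ from a scheme locally of finite type. With $R=U\times_{\mathcal X}U$, it defines a topological groupoid with involution $\mathscr X=[R(\mathbb C)\rightrightarrows U(\mathbb C)]$.

The groupoid of fixed points $\mathscr X^G$ of [AGF25a, Definition 2.4] has space of objects
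$$Z^1=\{(u,\varphi)\in U(\mathbb C)\times R(\mathbb C)\mid \varphi\colon u\to\sigma(u),\ \sigma(\varphi)\circ\varphi=\mathrm{id}\}.$$
Its space of arrows is $A^1=R(\mathbb C)\times_{U(\mathbb C)}Z^1$, where $g\colon u\to u'$ goes from $(u,\varphi)$ to $(u',\sigma(g)\varphi g^{-1})$. Galois descent gives a bijection
$$F\colon|\mathscr X^G|\longrightarrow|\mathcal X(\mathbb R)|,$$
whose source carries the quotient topology from $Z^1$.

We say that $p$ *lifts real arcs* if, for every morphism $C\to\mathcal X$ from a smooth real curve and every $c\in C(\mathbb R)$, the fibre of $C\times_{\mathcal X}U\to C$ over $c$ is not Zariski open. Flat covers and proper covers lift real arcs, since they are universally open and universally closed, respectively.

**Theorem 1.1.** *Let $\mathcal X$ be an algebraic stack locally of finite type over $\mathbb R$ with quasi-separated diagonal, and let $p\colon U\to\mathcal X$ be a cover.*

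1. *There are a real form $W$ of $R_{\mathbb C}$ and a surjective morphism $W\to\mathcal X$, which is étale, smooth or flat if $p$ is, together with an isomorphism of topological groupoids*
$$\mathscr X^G\cong[(W\times_{\mathcal X}W)(\mathbb R)\rightrightarrows W(\mathbb R)].$$
2. *If $p$ is flat, or if $p$ is quasi-compact and lifts real arcs, then $F$ is a homeomorphism.*
3. *Conversely, if $\mathcal X$ is separated and $F$ is a homeomorphism, then $p$ lifts real arcs.*

The hypothesis on the diagonal holds for all quasi-separated stacks and all Deligne–Mumford stacks. It cannot be removed: Example 5.1 is a smooth stack of finite type with a smooth cover for which $F$ is not continuous.

**1.3 The homotopy type of the real locus.** Our second result requires no condition on stabilizers, no smoothness and no moduli space.

**Theorem 1.2.** *Let $k$ be $\mathbb R$ or $\mathbb C$, and let $\mathcal X$ be a quasi-separated algebraic stack of finite type over $k$. Then $|\mathcal X(k)|$ has a basis of weakly contractible open sets, and it is weakly homotopy equivalent to a finite CW complex.*

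Thus $|\mathcal X(\mathbb R)|$ has finitely presented fundamental groups and finite total Betti number. Applying the theorem also to the inertia stack, both sides of the Smith–Thom type inequality proposed in [AGF25a, Conjecture 1.6] are finite for every smooth cover of such a stack. We do not address the inequality itself.

**1.4 Maps to moduli spaces.** For an arbitrary morphism, the covering theorem survives up to homotopy.

**Theorem 1.3.** *Let $\mathcal X$ be a quasi-separated algebraic stack of finite type over $\mathbb R$, and let $f\colon\mathcal X\to M$ be a morphism to an affine scheme of finite type. Then $M(\mathbb R)$ is a finite disjoint union of contractible semialgebraic sets $S_i$ such that $f_{\mathbb R}^{-1}(m)\hookrightarrow f_{\mathbb R}^{-1}(S_i)$ is a weak homotopy equivalence for every $m\in S_i$.*

The fibres therefore have finitely many weak homotopy types. They can have infinitely many homeomorphism types (Example 5.3).

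Now let $f\colon\mathcal X\to M$ be a good moduli space [Alp13]. For $m\in M(\mathbb C)$, the fibre over $m$ has a unique closed point, with reductive automorphism group $\Gamma_m$. Let $w(\Gamma_m)$ be the index of a maximal torus of $\Gamma_m$ in its normalizer. If $\Gamma_m$ is finite, this is its order. Call $x\in|\mathcal X(\mathbb R)|$ *polystable* if $x_{\mathbb C}$ is a closed point, and let
$$f^{\rm ps}\colon|\mathcal X(\mathbb R)|^{\rm ps}\to M(\mathbb R)$$
be the restriction of $f_{\mathbb R}$ to the subspace of polystable points.

**Theorem 1.4.** *Let $\mathcal X$ be an algebraic stack of finite type over $\mathbb R$ with affine diagonal and a separated good moduli space $M$. Let $S\subset M(\mathbb R)$ be any subspace.*

1. *The space $|\mathcal X(\mathbb R)|^{\rm ps}$ is Hausdorff and is a strong deformation retract of $|\mathcal X(\mathbb R)|$ over $M(\mathbb R)$. The map $f^{\rm ps}$ is proper with finite fibres.*
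2. *If the rank of $\Gamma_m$ and the $2$-adic valuation of $w(\Gamma_m)$ are locally constant on $S$, then $(f^{\rm ps})^{-1}(S)\to S$ is open.*
3. *If moreover the Poincaré series of $H^*(B\Gamma_m,\mathbb Z/2)$ is locally constant on $S$, then this map is a finite covering, possibly with empty fibres.*

*The hypotheses of 2 and 3 hold if $\dim\Gamma_m$ and $\#\pi_0(\Gamma_m)$ are locally constant on $S$. They also hold if the groups $\Gamma_m$ are finite and the index of their largest normal subgroup of odd order is locally constant on $S$.*

For a separated Deligne–Mumford stack, every point is polystable and the coarse moduli space is good. So Theorem 1.4 contains [AGF25a, Theorem 1.5]. It is stronger already for the stack of elliptic curves (Example 5.4).

**1.5 Related work.** The topology on points of stacks is developed in [Čes15, Chr20, GF22]. Presentations that are surjective on rational points are constructed in [GF22, AA22], following [LMB00, Chapitre 6]. Our space $W$ is a variant of the Weil restrictions used there. Many real loci of Deligne–Mumford stacks are computed in [AGF25b].

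For quotients of smooth schemes by linear algebraic groups, Mantovani, Matszangosz and Wendt identify the real realization with the homotopy fixed points of the complex realization [MMW26, Theorem 1.2]. That statement concerns homotopy types of classifying spaces, while Theorem 1.1 concerns the groupoids themselves and their coarse spaces.

Quotients of definable sets and groupoids were cut into Hausdorff pieces by Johnson [Joh18] and Tanabe [Tan22]. Lemma 2.5 uses the same idea. The difficulty in Theorem 1.2 lies in how the pieces are glued. We handle it using fibre powers, which were used to bound Betti numbers of images in [GVZ04], and a version of the Vietoris theorems of Smale and Dugundji [Sma57, Dug70]. Part 1 of Theorem 1.4 is a globalization of results of Richardson and Slodowy [RS90], by means of [AHR19].

**1.6 Organization of the paper.** Section 2 is topological and treats quotients of semialgebraic sets. Theorems 1.1, 1.2 and 1.3 are proved in Section 3, and Theorem 1.4 in Section 4. Section 5 contains the examples.

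**1.7 Notation and conventions.** Algebraic stacks are as in [Stacks]. Schemes, algebraic spaces and stacks are locally of finite type over $k=\mathbb R$ or $\mathbb C$, unless they are explicitly taken over a valuation ring. A subset of $|\mathcal X(k)|$ is open if its preimage in $V(k)$ is open for every scheme $V$ over $\mathcal X$. By Lemma 3.2, this agrees with the real analytic topology of [GF22, AGF25a].

Our references for semialgebraic geometry are [BCR98, vdD98]. We often use *Hardt's theorem*: a continuous semialgebraic map is a product over each piece of some finite semialgebraic partition of its target.

## 2 Coarse spaces of semialgebraic equivalence relations

In this section we prove the topological statements behind Theorems 1.2 and 1.3. Section 2.1 gives a criterion for weak equivalences with non-Hausdorff target. In Section 2.2 we use it to replace a quotient by a semi-simplicial semialgebraic set. Section 2.3 shows that only boundedly many of its levels matter, and Section 2.4 deduces finiteness.

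**2.1 A Vietoris theorem without separation axioms.**

**Lemma 2.1.** *Let $\pi\colon Y\to T$ be continuous, with $T$ second countable. Suppose that, for every $n$, every point of $T$ has arbitrarily small open neighbourhoods $N$ such that $\pi^{-1}(N)$ is non-empty and $n$-connected. Then $\pi$ is a weak equivalence.*

*Proof.* Let $K=[0,1]^n$, let $g\colon K\to T$ be continuous, and let $h_0\colon\partial K\to Y$ lift $g|_{\partial K}$. It suffices to extend $h_0$ to a map $h\colon K\to Y$ with $\pi h\simeq g$ relative to $\partial K$.

Call an open neighbourhood $\Omega\subset K\times T$ of the graph of $g$ a *tube*. Given a map $a\colon P\to K$, call $h\colon P\to Y$ an *$\Omega$-lift* if $(a,\pi h)$ takes values in $\Omega$.

**Step 1.** *Every tube $\Omega$ contains a tube $\Omega^\dagger$ with the following property. If $(P,Q)$ is $(K,\partial K)$ or $(K\times[0,1],\partial(K\times[0,1]))$, then every $\Omega^\dagger$-lift on $Q$ extends to an $\Omega$-lift on $P$.*

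By compactness, there are finitely many compact sets $C_i\subset K$ whose interiors cover $K$, and open sets $N_i\subset T$ with non-empty $n$-connected preimage, such that $g(C_i)\subset N_i$ and $C_i\times N_i\subset\Omega$. Then
$$\Omega^*=\Omega\setminus\bigcup_i C_i\times(T\setminus N_i)$$
is a tube. Consider a simplex of dimension at most $n+1$ whose image in $K$ is small enough to lie in some $C_i$. An $\Omega^*$-lift on its boundary takes values in $\pi^{-1}(N_i)$, so it extends to an $\Omega$-lift on the simplex. Define $\Omega^\dagger$ by applying the operation $*$ to $\Omega$ a total of $n+2$ times. Triangulating $(P,Q)$ finely and extending skeleton by skeleton proves the assertion.

**Step 2.** *Construction of the homotopy.* Enumerate the pairs $(C_j,N_j)_{j\geq1}$, where $C_j$ is the intersection of $K$ with a closed rational ball, $N_j$ belongs to a fixed countable basis of $T$, and $g(C_j)\subset N_j$. Choose tubes $\Omega_j$ such that $\Omega_j$ misses $C_j\times(T\setminus N_j)$ and $\Omega_{j+1}\subset\Omega_j^\dagger$.

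The map $h_0$ is a lift for every tube, so it extends to an $\Omega_{j+1}$-lift $h_j$ on $K$. By Step 1, the maps $h_j$ and $h_{j+1}$ are joined, relative to $\partial K$, by a homotopy which is an $\Omega_j$-lift on $K\times[j,j+1]$. Concatenate these to $H\colon K\times[1,\infty)\to Y$. By construction, $\pi H$ maps $C_j\times[j,\infty)$ into $N_j$ for every $j$. Hence $\pi H$ extends continuously to $K\times[1,\infty]$, with value $g$ at $\infty$. We may take $h=h_1$. ∎

**2.2 Admissible relations and their nerves.**

**Definition 2.2.** Let $U\subset\mathbb R^d$ be semialgebraic. A semialgebraic equivalence relation $E\subset U\times U$ is *admissible* if, for every $(u,v)\in E$, there is a continuous map $h$ from a neighbourhood of $u$ in $U$ to $U$ such that $h(u)=v$ and the graph of $h$ lies in $E$. We call $h$ a *transport* from $u$ to $v$.

The relation $E$ need not be locally closed. For the rest of this section, $E$ is admissible and $q\colon U\to T=U/E$ is the quotient map. Transports show that $q$ is open, so $T$ is second countable. If a semialgebraic subset $B\subset U$ is open or saturated, then $E|_B$ is admissible and its quotient is the subspace $q(B)\subset T$.

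For $B\subset U$, let $E_n(B)\subset B^{n+1}$ be the set of tuples of pairwise equivalent points. These sets form a semi-simplicial space, whose realization we denote by $\mathcal N(B)$. We use two standard facts.

- **(a)** A levelwise weak equivalence of semi-simplicial spaces induces weak equivalences of realizations and of skeleta, and the inclusion of the $n$-skeleton is $n$-connected [ERW19, Lemma 2.1, Theorem 2.2]. So a map which is a weak equivalence in levels $\leq n$ induces isomorphisms on homotopy groups, and on cohomology with local coefficients, in degrees $<n$.
- **(b)** If a map $A\to A'$ has a section near every point of $A'$, the realization of its Čech nerve maps to $A'$ by a weak equivalence [DI04, §4].

**Lemma 2.3.** *If $B'\subset B$ are open in $U$ and $q(B')=q(B)$, then $\mathcal N(B')\to\mathcal N(B)$ is a weak equivalence.*

*Proof.* Consider the bi-semi-simplicial space $D_{a,b}=E_a(B')\times_TE_b(B)$. For fixed $b$, it is the Čech nerve of $B'\times_TE_b(B)\to E_b(B)$, and transports give local sections of this map. The same holds for fixed $a$. By (a) and (b), both projections
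$$\mathcal N(B')\longleftarrow\|D\|\longrightarrow\mathcal N(B)$$
are weak equivalences. As maps to $\mathcal N(B)$ they are homotopic: at time $\lambda$, send $(\mathbf u,\mathbf v;s,t)\in D_{a,b}\times\Delta^a\times\Delta^b$ to the point with coordinates $((1-\lambda)s,\lambda t)$ in the simplex of $(\mathbf u,\mathbf v)\in E_{a+b+1}(B)$. The lemma follows. ∎

For $u\in U$, put $B_\varepsilon(u)=\{v\in U:|v-u|<\varepsilon\}$.

**Proposition 2.4.** *The natural map $\pi\colon\mathcal N(U)\to T$ is a weak equivalence. Moreover, for given $u$ and $n$ and all small $\varepsilon$, the set $E_n(B_\varepsilon(u))$ is contractible and $q(B_\varepsilon(u))$ is $n$-connected.*

*Proof.* Let $\rho(v_0,\dots,v_n)=\max_i|v_i-u|$ on $E_n(U)$, so that $E_n(B_\varepsilon(u))=\{\rho<\varepsilon\}$. By Hardt's theorem, $\rho$ is a product over $(0,\varepsilon)$ for small $\varepsilon$. Scaling the factor $(0,\varepsilon)$ towards $0$ contracts $\{\rho<\varepsilon\}$ to $(u,\dots,u)$. The contraction is continuous because $\rho$ is the distance to that point.

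The space $\mathcal N(\{u\})$ is weakly contractible by (b). Hence, by (a), $\mathcal N(B_\varepsilon(u))$ is $n$-connected for small $\varepsilon$. By Lemma 2.3, so is
$$\pi^{-1}\big(q(B_\varepsilon(u))\big)=\mathcal N\big(q^{-1}q(B_\varepsilon(u))\big).$$
The sets $q(B_\varepsilon(u))$ form a neighbourhood basis of $q(u)$, so $\pi$ is a weak equivalence by Lemma 2.1. Applying this to $B_\varepsilon(u)$ in place of $U$ gives the last assertion. ∎

**2.3 Cohomological dimension.** Put $\nu=(d+1)^2+1$.

**Lemma 2.5.** *For every local system $L$ on $T$, the singular cohomology $H^i(T,L)$ vanishes for $i\geq\nu$.*

*Proof.* We first stratify $T$. By definable choice [vdD98, Chapter 6, (1.2)], there is a semialgebraic map $c\colon U\to U$ which is constant on classes and sends each point into its own class. Let $U_0$ be the set of points near which $c$ is continuous. It is open and semialgebraic, and $\dim(U\setminus U_0)<\dim U$ by cell decomposition. It is saturated, since $c=c\circ h$ for every transport $h$. The map $c$ descends to a continuous section $q(U_0)\to U_0$, so $q(U_0)$ embeds in $\mathbb R^d$. Repeat the argument with $U\setminus U_0$. We obtain a filtration of $T$ by open sets with at most $d+1$ successive differences, each homeomorphic to a subspace of $\mathbb R^d$.

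Write $\mathrm{cd}(S)\leq a$ if sheaf cohomology vanishes above degree $a$ for all abelian sheaves on all open subsets of $S$. Subspaces of $\mathbb R^d$ have $\mathrm{cd}\leq d$. Let $j\colon S_0\to S$ be an open inclusion with complement $\iota\colon Z\to S$, where $\mathrm{cd}(S_0)\leq a$ and $\mathrm{cd}(Z)\leq b$. In the triangle
$$\iota_*R\iota^!\mathcal F\to\mathcal F\to Rj_*j^*\mathcal F,$$
the third term lies in degrees $\leq a$, so the first lies in degrees $\leq a+1$. Hence $\mathrm{cd}(S)\leq a+b+1$. By induction, $\mathrm{cd}(T)<(d+1)^2$.

It remains to compare sheaf and singular cohomology; compare [Pet22]. Any space is weakly equivalent to the homotopy colimit of each of its open hypercovers [DI04, Theorem 1.3]. Take the colimit of the resulting spectral sequences. By Verdier's hypercovering theorem, we get a spectral sequence
$$H^a(T,\mathcal H^b)\Rightarrow H^{a+b}_{\rm sing}(T,L),$$
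where $\mathcal H^b$ is the sheafification of $H^b_{\rm sing}(-,L)$. By Proposition 2.4, $\mathcal H^b=0$ for $b>0$. ∎

**Lemma 2.6.** *Let $B\subset U$ be a semialgebraic subset which is open, saturated, or a single point. If $E_n(B)\to E_n(U)$ is a weak equivalence for all $n\leq\nu$, then so is $q(B)\to T$.*

*Proof.* By (a) and Proposition 2.4, the map is bijective on $\pi_0$ and $\pi_1$, and on cohomology with any local coefficients in degrees $<\nu$. In the other degrees, both cohomology groups vanish by Lemma 2.5. We conclude by Whitehead's theorem with local coefficients. ∎

**2.4 Finiteness.**

**Theorem 2.7.** *The space $T$ has a basis of weakly contractible open sets. If $U$ is closed in $\mathbb R^d$, then $T$ is weakly equivalent to a finite CW complex.*

*Proof.* For small $\varepsilon$, Lemma 2.6 applies to $\{u\}\subset B_\varepsilon(u)$ by Proposition 2.4. Thus $q(B_\varepsilon(u))$ is weakly contractible, which is the first assertion. We prove the second in two steps.

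**Step 1.** *For any $U$, a CW approximation $T'$ of $T$ is finitely dominated.*

Each $E_n(U)$ is semialgebraic, hence homotopy equivalent to a finite complex. The $\nu$-skeleton of $\mathcal N(U)$ is built from these spaces by finitely many homotopy pushouts, so it is weakly equivalent to a finite complex $K$. By (a) and Proposition 2.4, we obtain a $\nu$-connected map $K\to T'$. The obstructions to a homotopy section lie in cohomology groups of $T'$ with local coefficients, in degrees $>\nu$. They vanish by Lemma 2.5.

**Step 2.** *If $U$ is closed, the finiteness obstruction vanishes.*

The space $T$ has finitely many components, whose preimages are unions of components of $U$. We may therefore assume that $T$ is connected. Put $\Lambda=\mathbb Z[\pi_1T]$.

Let $O\subset T$ be open with semialgebraic preimage. By Step 1, the singular chain complex $C_*(O,\Lambda)$ with local coefficients is homotopy equivalent to a finite complex of finitely generated projective $\Lambda$-modules. Let $\chi(O)\in\widetilde K_0(\Lambda)$ be its class. By Wall's theorem [Wal65], it suffices to prove that $\chi(T)=0$.

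Mayer–Vietoris gives
$$\chi(O\cup O')=\chi(O)+\chi(O')-\chi(O\cap O').$$
If $O$ lies in a weakly contractible open set, then $C_*(O,\Lambda)\cong C_*(O,\mathbb Z)\otimes\Lambda$, and so $\chi(O)=0$. By induction, $\chi(O)=0$ whenever $O$ is covered by finitely many weakly contractible sets $q(B_\varepsilon(u))$. This applies to $O=q(U_r)$ with $U_r=\{u\in U:|u|<r\}$, because $U_r$ is relatively compact in $U$.

Finally, apply Hardt's theorem to the functions $\max_i|v_i|$ on $E_n(U)$, for $n\leq\nu$. For large $r$, all the inclusions $E_n(U_r)\to E_n(U)$ with $n\leq \nu$ are homotopy equivalences. By Lemma 2.6, $q(U_r)\to T$ is a weak equivalence. Hence $\chi(T)=\chi(q(U_r))=0$. ∎

**Proposition 2.8.** *Let $\phi\colon T\to S$ be a continuous map to a semialgebraic set, with $\phi q$ semialgebraic. Then $S$ has a finite partition into contractible semialgebraic sets $S_i$ such that $\phi^{-1}(s)\to\phi^{-1}(S_i)$ is a weak equivalence for all $s\in S_i$.*

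*Proof.* By Hardt's theorem, we can partition $S$ into finitely many cells $S_i$ over which the maps $E_n(U)\to S$, for $n\leq\nu$, are products. Apply Lemma 2.6 to the saturated subset $(\phi q)^{-1}(s)$ of $(\phi q)^{-1}(S_i)$. ∎

## 3 Topological groupoids and Artin stacks

In Section 3.1 we construct the space $W$ of Theorem 1.1. In Section 3.2 we show that $W(\mathbb R)$ is a topological subspace of $W(\mathbb C)$, which is where the hypothesis on the diagonal enters. Theorem 1.1 is proved in Section 3.3, and Theorems 1.2 and 1.3 in Section 3.4.

**3.1 A real form of the space of arrows.**

**Construction 3.1.** Let $p\colon U\to\mathcal X$ be a cover of an arbitrary real algebraic stack. For a real scheme $S$, let $W(S)$ be the set of isomorphism classes of triples
$$(x,u,\alpha),\qquad x\in\mathcal X(S),\quad u\in U(S_{\mathbb C}),\quad\alpha\colon x_{\mathbb C}\xrightarrow{\sim}p(u).$$
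Such triples have no non-trivial automorphisms, so $W$ is a sheaf with a morphism $W\to\mathcal X$. If $S$ is a complex scheme, then $S_{\mathbb C}=S\sqcup S$. Hence $W_{\mathbb C}\cong R_{\mathbb C}$ over $\mathcal X_{\mathbb C}$. By descent, $W$ is an algebraic space, and $W\to\mathcal X$ is surjective, and is étale, smooth or flat if $p$ is.

Every complex object of $\mathcal X$ lifts to $U$, so $W(\mathbb R)\to|\mathcal X(\mathbb R)|$ is surjective. The inclusion $W(\mathbb R)\subset W(\mathbb C)=R(\mathbb C)$ sends $(x,u,\alpha)$ to $\varphi=\sigma(\alpha)\alpha^{-1}$. By Galois descent, it identifies the set $W(\mathbb R)$ with $Z^1$, and $F$ sends the class of $(u,\varphi)$ to $x$.

This construction gives a short proof of the following known facts.

**Lemma 3.2.** *Let $\mathcal X$ be an algebraic stack over $k$.*

1. *There is a smooth cover $V\to\mathcal X$ with $V(k)\to|\mathcal X(k)|$ surjective. It can be chosen étale if $\mathcal X$ is an algebraic space, and with $V$ affine if $\mathcal X$ is quasi-separated and of finite type.*
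2. *A smooth morphism $\mathcal X'\to\mathcal X$ induces an open map $|\mathcal X'(k)|\to|\mathcal X(k)|$.*

*Proof.* Part 1 is clear for $k=\mathbb C$. Let $k=\mathbb R$, and suppose first that $\mathcal X$ is an algebraic space. Choose an étale cover $U$ which is a disjoint union of affine schemes. Then $W$ has a monomorphism to the scheme $\mathrm{Res}_{\mathbb C/\mathbb R}U_{\mathbb C}$. Being separated and locally quasi-finite over a scheme, $W$ is a scheme, and we take $V=W$. In general, apply Construction 3.1 to a smooth cover, and then apply the previous case to $W$. If $\mathcal X$ is quasi-separated and of finite type, starting from affine covers gives a quasi-compact $V$. Replace it by a finite disjoint union of affine open subschemes covering it.

A smooth morphism of schemes is locally étale over an affine space on its target. On $k$-points it therefore has a continuous local section through every point, and so it is open. Part 2 follows by applying part 1 to $S\times_{\mathcal X}\mathcal X'$, for each scheme $S$ over $\mathcal X$. ∎

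In particular, $|\mathcal X(k)|$ has the quotient topology from $V(k)$. It also follows that taking $k$-points commutes with fibre products of algebraic spaces over a scheme. Indeed, both sides receive an open surjection from the fibre product of covers as in part 1.

**3.2 Analytifiable algebraic spaces.** Call a complex algebraic space $Y$ *analytifiable* if every étale morphism $Y'\to Y$ from a scheme is locally injective on complex points, and hence a local homeomorphism. It suffices to check this on one étale cover. Separated spaces are analytifiable, and so are fibre products of analytifiable spaces over a scheme.

**Lemma 3.3.** *Let $Y$ be a real algebraic space with $Y_{\mathbb C}$ analytifiable. Then $Y(\mathbb R)\to Y(\mathbb C)^G$ is a homeomorphism, and étale morphisms from schemes to $Y$ are local homeomorphisms on real points.*

*Proof.* Let $e\colon Y'\to Y$ be étale, with $Y'$ a scheme. Each point of $Y'(\mathbb R)$ has a $G$-stable open neighbourhood in $Y'(\mathbb C)$ on which $e$ is an open embedding. So $Y'(\mathbb R)\to Y(\mathbb C)^G$ is a local homeomorphism. For $e$ as in Lemma 3.2, both topologies on $Y(\mathbb R)$ are thus the quotient topology from $Y'(\mathbb R)$. ∎

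The next proof uses the closure of the unit section of a group, as in [Ray70].

**Proposition 3.4.** *If $\mathcal X$ has quasi-separated diagonal, then $R_{\mathbb C}$ is analytifiable for every cover $U\to\mathcal X$.*

*Proof.* We work over $\mathbb C$. It suffices to treat $Y=U_1\times_{\mathcal X}U_2$ for affine open subschemes $U_1,U_2\subset U$. This space is quasi-separated. Let $e\colon Y'\to Y$ be étale with $Y'$ affine, and suppose that $e$ is not injective near $y\in Y'(\mathbb C)$.

The complement $D$ of the diagonal in $Y'\times_YY'$ is of finite type. Its image in $Y'\times Y'$ is constructible, misses the diagonal, and has $(y,y)$ in its closure. So there are a discrete valuation ring $A$ over $\mathbb C$, with closed point $0$ and generic point $\eta$, and points $a,b\in Y'(A)$ such that
$$a_0=b_0,\qquad a_\eta\neq b_\eta,\qquad e(a_\eta)=e(b_\eta).$$
Since $U_1\times U_2$ is separated, $e(a)$ and $e(b)$ have the same image $(u_1,u_2)$ in $(U_1\times U_2)(A)$. They are thus two isomorphisms $p(u_1)\to p(u_2)$. They differ by a section $h$ of $H=\underline{\mathrm{Aut}}_A(p(u_1))$ with $h_0=1$ and $h_\eta=1$.

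The group algebraic space $H$ is quasi-separated and locally of finite type over $A$. Its fibres are therefore group schemes [Art69, Lemma 4.2], and in particular separated. Let $N\subset H$ be the scheme-theoretic closure of the unit of $H_\eta$. It is flat over $A$. It is a subgroup, because the generic fibre of $N\times_AN$ is schematically dense. Since $N_\eta$ is a point, flatness gives $\dim N_0=0$. By Cartier's theorem, $N_0$ is reduced. Hence $N$ is étale over $A$.

The sections $h$ and $1$ factor through $N$ and agree at $0$, so $h=1$. Thus $e(a)=e(b)$. As $e$ is étale and $a_0=b_0$, we get $a=b$, a contradiction. ∎

**3.3 The comparison theorem.**

*Proof of Theorem 1.1.* **Part 1.** By Proposition 3.4 and Lemma 3.3, $W(\mathbb R)$ is a subspace of $R(\mathbb C)$. So the bijection $W(\mathbb R)\cong Z^1$ of Construction 3.1 is a homeomorphism. Likewise,
$$(W\times_{\mathcal X}W)_{\mathbb C}\cong(R\times_{s,U,s}R\times_{t,U,s}R)_{\mathbb C}$$
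is analytifiable, where $s$ and $t$ are source and target. Hence $(W\times_{\mathcal X}W)(\mathbb R)$ is the subspace of $R(\mathbb C)^3$ consisting of triples $(\varphi,g,\varphi')$ with $\varphi\in Z^1$ and $\varphi'=\sigma(g)\varphi g^{-1}$. This subspace is homeomorphic to $A^1$, compatibly with the structure maps. This proves part 1, and shows that $F$ is continuous.

**Part 2.** Let $V\to\mathcal X$ be a morphism from an affine real scheme. We must show that the induced map $\psi\colon V(\mathbb R)\to|\mathscr X^G|$ is continuous.

Choose an étale morphism $Y\to V\times_{\mathcal X}U$ with $Y$ affine, such that $Y\to V$ is surjective and lifts real arcs. If $p$ is quasi-compact and lifts real arcs, any affine étale cover will do. If $p$ is flat, the images in $V$ of affine étale charts are open, so finitely many of them cover $V$. Their disjoint union is a flat cover of $V$.

Embed $Y$ as a closed subscheme of an affine space, and let $Q\subset Y(\mathbb C)$ be the closed semialgebraic set of points lying over $V(\mathbb R)$. The morphism $Y\times_VY\to R$, applied to the pairs $(y,\sigma y)$, gives a continuous map $Q\to Z^1$ lifting $\psi$. Define the semialgebraic function
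$$\mu(v)=\min\{|y|:y\in Q\text{ lies over }v\},\qquad v\in V(\mathbb R).$$

We claim that $\mu$ is locally bounded. If not, curve selection gives a semialgebraic path $\gamma\colon[0,1]\to V(\mathbb R)$ with $\mu(\gamma(\tau))\to\infty$ as $\tau\to0^+$. After shortening, $\gamma$ lies on an integral algebraic curve and lifts to a path in the real locus of its normalization $C$, starting at some $c\in C(\mathbb R)$. Since $Y\to V$ lifts real arcs, some irreducible component $D$ of $(C\times_VY)_{\mathbb C}$ meets the fibre over $c$ and dominates $C_{\mathbb C}$. The map $D(\mathbb C)\to C(\mathbb C)$ is open. So a bounded subset of $D(\mathbb C)$ maps onto a neighbourhood of $c$, and $\mu\circ\gamma$ is bounded near $0$. This contradiction proves the claim.

By the claim, each point of $V(\mathbb R)$ has a compact neighbourhood $J$ which is the image of a compact set $Q'\subset Q$. As $Q'\to J$ is a quotient map, $\psi|_J$ is continuous.

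**Part 3.** Suppose that for some $\xi\colon C\to\mathcal X$ and $c\in C(\mathbb R)$, the fibre of $C\times_{\mathcal X}U$ over $c$ is open. Since $C\times_{\mathcal X}U\to C\times U$ is proper, the set
$$Z=\{(c',u)\in C(\mathbb C)\times U(\mathbb C): c'\neq c,\ \xi(c')\cong p(u)\}$$
is closed. Choose $u_0$ with $p(u_0)\cong\xi(c)_{\mathbb C}$, and a compact neighbourhood $J$ of $c$ in $C(\mathbb R)$ such that $J\times\{u_0\}$ misses $Z$.

Let $\Sigma\subset|\mathcal X(\mathbb R)|$ be the set of objects which become isomorphic over $\mathbb C$ to $\xi(c')$ for some $c'\in J\setminus\{c\}$. The projection of $Z\cap(J\times U(\mathbb C))$ to $U(\mathbb C)$ is closed, so $F^{-1}(\Sigma)$ is closed. But the preimage of $\Sigma$ in $J$ is $J\setminus\{c\}$, so $\Sigma$ is not closed. Hence $F$ is not a homeomorphism. ∎

**3.4 Finiteness for algebraic stacks.**

*Proof of Theorems 1.2 and 1.3.* By Lemma 3.2, choose a smooth cover $V\to\mathcal X$ and an étale cover $V'\to V\times_{\mathcal X}V$, both surjective on $k$-points, with $V$ and $V'$ affine. Then $V(k)$ is a closed semialgebraic subset of a Euclidean space, and $|\mathcal X(k)|=V(k)/E$, where $E$ is the image of $V'(k)$ in $V(k)^2$.

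The relation $E$ is semialgebraic by the Tarski–Seidenberg theorem. Given $(u,v)\in E$, lift it to $r\in V'(k)$. The smooth morphism $s\colon V'\to V$ has a continuous local section through $r$ on $k$-points. Composing this section with $t$ gives a transport from $u$ to $v$. So $E$ is admissible, and the theorems follow from Theorem 2.7 and Proposition 2.8. ∎

**Corollary 3.5.** *If a real algebraic group $H$ acts on a real variety $Y$, the orbit space $Y(\mathbb R)/H(\mathbb R)$ is weakly equivalent to a finite CW complex.*

*Proof.* Every morphism $\operatorname{Spec}\mathbb R\to BH$ is smooth, so $|BH(\mathbb R)|$ is discrete by Lemma 3.2. By the same lemma, the orbit space is the fibre of $|[Y/H](\mathbb R)|\to|BH(\mathbb R)|$ over the trivial torsor. It is thus open and closed, and Theorem 1.2 applies. ∎

## 4 Topology of real good moduli spaces

This section contains the proof of Theorem 1.4. In Section 4.1 we reduce to an action of a compact group. In Section 4.2 we describe the fibres of $f^{\rm ps}$, and in Section 4.3 we compare nearby fibres.

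**4.1 Minimal vectors.** By [AHR19, Theorem 6.1], $M$ has a Nisnevich cover by affine schemes over which $\mathcal X$ has the form $[Y/\mathrm{GL}_n]$ with $Y$ affine. On real points, this cover is a surjective local homeomorphism by Lemma 3.3. By Lemma 3.2, the base change does not alter $|\mathcal X(\mathbb R)|\to M(\mathbb R)$ locally on the target. Nor does it alter the fibres of $f$.

For assertions that are local on $M(\mathbb R)$, we may thus assume that $\mathcal X=[Y/\mathrm{GL}_n]$ and $M=Y/\!/\mathrm{GL}_n$. By Hilbert's Theorem 90,
$$|\mathcal X(\mathbb R)|=Y(\mathbb R)/\mathrm{GL}_n(\mathbb R).$$

Embed $Y$ equivariantly as a closed subscheme of a real representation. Put $K=\mathrm U(n)$ and $\widetilde K=K\rtimes G$, and choose a $\widetilde K$-invariant Hermitian norm on the complexified representation. Let $\mathcal K\subset Y(\mathbb C)$ be the closed set of vectors of minimal norm in their $\mathrm{GL}_n(\mathbb C)$-orbit. We use the following results.

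- **(KN)** [KN79, Sch89]. The map $\mathcal K\to M(\mathbb C)$ is proper and surjective. Its fibre $O_m$ over $m$ is a single $K$-orbit, contained in the closed orbit over $m$. For $v\in O_m$, the stabilizer $K_v$ is a maximal compact subgroup of $\Gamma_m$.
- **(RS)** [RS90], see also [Bir71]. The real orbit of a real vector is closed if and only if its complex orbit is closed, if and only if it meets $\mathcal K^\sigma$. The closure of any real orbit meets $\mathcal K^\sigma$ in exactly one $\mathrm O(n)$-orbit. The resulting map $Y(\mathbb R)\to\mathcal K^\sigma/\mathrm O(n)$ is continuous.

*Proof of Theorem 1.4, part 1.* By (RS), the continuous map $\mathcal K^\sigma/\mathrm O(n)\to|\mathcal X(\mathbb R)|$ has image $|\mathcal X(\mathbb R)|^{\rm ps}$ and has a continuous left inverse. Hence
$$|\mathcal X(\mathbb R)|^{\rm ps}\cong\mathcal K^\sigma/\mathrm O(n).$$
This space is Hausdorff, and it is proper over $M(\mathbb R)$ by (KN). Both properties globalize, since $M(\mathbb R)$ is Hausdorff. The fibres are finite by Lemma 4.1 below.

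Also by (RS), each $x\in|\mathcal X(\mathbb R)|$ has a unique polystable point $r(x)$ in its closure, and $r$ is continuous. This description is intrinsic, so $r$ is defined globally. Put $H(x,\tau)=x$ for $\tau<1$ and $H(x,1)=r(x)$. For $N$ open we have $r^{-1}(N)\subset N$, so
$$H^{-1}(N)=\big(N\times[0,1)\big)\cup\big(r^{-1}(N)\times[0,1]\big)$$
is open. Thus $H$ is a strong deformation retraction over $M(\mathbb R)$. ∎

**4.2 The fibres of $f^{\rm ps}$.** For $m\in M(\mathbb R)$, the orbit $O_m$ is $\sigma$-stable. So for $v\in O_m$, the stabilizer $\widetilde K_v$ is an extension of $G$ by $K_v$.

**Lemma 4.1.** *The fibre of $f^{\rm ps}$ over $m$ is in bijection with the set of conjugacy classes of involutions of $\widetilde K_v$ that lie outside $K_v$. In particular, it is finite.*

*Proof.* The fibre is $O_m^\sigma/\mathrm O(n)$. Send $kv\in O_m^\sigma$, with $k\in K$, to the $K_v$-conjugacy class of $k^{-1}\sigma k$. This map is well defined and injective, because $\mathrm O(n)$ is the centralizer of $\sigma$ in $K$. It is surjective, because an anti-unitary involution of $\mathbb C^n$ fixes an orthonormal basis and is therefore $K$-conjugate to $\sigma$. For involutions outside $K_v$, conjugacy under $K_v$ and under $\widetilde K_v$ agree. Finally, a compact Lie group has finitely many conjugacy classes of involutions. ∎

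**4.3 Open maps and topological coverings.** We need Mislin's theorem [Mis90]: if a homomorphism of compact Lie groups $A\to A'$ induces an isomorphism on the mod $2$ cohomology of classifying spaces, then it induces a bijection on conjugacy classes of homomorphisms from any finite $2$-group.

*Proof of Theorem 1.4, remaining assertions.* Fix $m\in S$. For small $\varepsilon$, the nearest point map $\rho$ from the $\varepsilon$-neighbourhood of the compact manifold $O_m$ to $O_m$ is well defined and $\widetilde K$-equivariant. By properness, this neighbourhood contains $O_{m'}$ for all $m'\in S$ close to $m$. The map $\rho\colon O_{m'}\to O_m$ is surjective. If $\rho(v')=v$, then
$$\widetilde K_{v'}\subset\widetilde K_v,\qquad\rho^{-1}(v)\cap O_{m'}\cong K_v/K_{v'}.\tag{1}$$

Assume the hypothesis of part 2, and take $m'$ close enough to $m$. A maximal torus of $K_{v'}$ is then maximal in $K_v$. It has exactly $w(\Gamma_m)/w(\Gamma_{m'})$ fixed points on $K_v/K_{v'}$. Therefore
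$$\chi(K_v/K_{v'})=w(\Gamma_m)/w(\Gamma_{m'})\quad\text{is odd}.\tag{2}$$

If $v\in O_m^\sigma$, then $\sigma$ acts on the closed manifold $\rho^{-1}(v)\cap O_{m'}$. By (2) it has a fixed point, which is a point of $O_{m'}^\sigma$ within distance $\varepsilon$ of $v$. Thus the image of every neighbourhood of $v$ in $\mathcal K^\sigma$ contains a neighbourhood of $m$ in $S$. This proves part 2.

For part 3, let $v\in O_m$ be arbitrary. The bundle $BK_{v'}\to BK_v$ has fibre $K_v/K_{v'}$. By (2) and the Becker–Gottlieb transfer [BG75], it induces an injection on mod $2$ cohomology. As the Poincaré series agree, it induces an isomorphism. Comparing Serre spectral sequences over $BG$, the same holds for $B\widetilde K_{v'}\to B\widetilde K_v$. By Mislin's theorem, the inclusion $\widetilde K_{v'}\subset\widetilde K_v$ induces a bijection on conjugacy classes of involutions, compatible with the projections to $G$. By Lemma 4.1, the cardinality of the fibres of $f^{\rm ps}$ is locally constant on $S$.

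Now separate the points over $m$ by disjoint open subsets of $(f^{\rm ps})^{-1}(S)$. By part 2 and the count of points, each of these sets meets each nearby fibre exactly once, and together they contain these fibres. Since the map is open, they trivialize it near $m$. This proves part 3.

It remains to check the two special cases. If dimension and number of components are locally constant, then $K_{v'}=K_v$ by (1). For a finite group $\Gamma$, let $O_{2'}(\Gamma)$ be its largest normal subgroup of odd order. If $K_v$ is finite, then $K_{v'}\cap O_{2'}(K_v)\subset O_{2'}(K_{v'})$, so $K_{v'}/O_{2'}(K_{v'})$ is a subquotient of $K_v/O_{2'}(K_v)$. If these two groups have the same order, they are isomorphic. Dividing by a normal subgroup of odd order changes neither the $2$-adic valuation of the order nor the mod $2$ cohomology. So the hypotheses of parts 2 and 3 hold in both cases. ∎

## 5 Examples

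We end with examples showing the limits of the four theorems.

**Example 5.1** (The diagonal in Theorem 1.1). Let $U=\operatorname{Spec}\mathbb R[t]$. Let $\Lambda$ be the étale group scheme obtained from the constant group $\mathbb Z_U$ by removing the non-zero points over $t=0$. The homomorphism $\Lambda\to\mathbb G_{a,U}$ given by $n\mapsto nt$ is a monomorphism. So $H=\mathbb G_{a,U}/\Lambda$ is a smooth group algebraic space, with $H_t(\mathbb C)=\mathbb C/\mathbb Zt$. The stack $\mathcal X=BH$ is smooth and of finite type, and $U\to\mathcal X$ is a smooth cover with $R=H$.

By Lemma 3.2, the trivial torsors form an open subset of $|\mathcal X(\mathbb R)|$. On the other hand, $t\mapsto(t,[t/2])$ is a continuous path $\mathbb R\to Z^1$. Its value is a trivial torsor exactly when $t/2\in i\mathbb R+\mathbb Zt$, that is, when $t=0$. Hence $F$ is not continuous.

**Example 5.2** (Theorem 1.2). If $\Gamma$ is an infinite discrete $\mathbb F_2$-vector space, then $B\Gamma$ is of finite type, and $|B\Gamma(\mathbb R)|\cong\Gamma$ is infinite and discrete. So quasi-separatedness cannot be dropped.

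Nor can weak equivalence be replaced by homotopy equivalence. The real line with doubled origin is weakly equivalent to a circle, but every map from it to a Hausdorff space factors through $\mathbb R$.

**Example 5.3** (Theorem 1.3). Let $C=\mathrm{SO}(2)$. In $C\times C\times\mathbb P^1$, glue $(\theta,z,\infty)$ to $(\theta,\theta z,0)$. The result is a real scheme $Y$ of finite type [Fer03, Théorème 5.4], on which $\mathbb G_m$ acts through $\mathbb P^1$. Consider the morphism $[Y/\mathbb G_m]\to C$ given by $\theta$.

The fibre of real loci over $\theta$ consists of closed points $a_z$ and non-closed points $b_z$, for $z\in C(\mathbb R)$, with
$$\overline{\{b_z\}}=\{b_z,a_z,a_{\theta z}\}.$$
If $\theta$ has order $n$, the equivalence relation generated by specialization has classes with $2n$ elements. So infinitely many homeomorphism types of fibres occur over every arc of $C(\mathbb R)$. In particular, Hardt's theorem does not hold for Artin stacks.

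**Example 5.4** (Theorem 1.4). For the stack $\mathcal M_{1,1}$ of elliptic curves, $\Gamma_j$ is cyclic of order $6$ for $j=0$, of order $4$ for $j=1728$, and of order $2$ otherwise. Theorem 1.4 shows that $|\mathcal M_{1,1}(\mathbb R)|\to\mathbb R$ is a covering over $\mathbb R\setminus\{1728\}$, although the automorphism group jumps at $0$.

At $1728$, the Poincaré series is still constant, but the map is not open. Indeed, real curves near $y^2=x^3-x$ have positive discriminant $\Delta$, hence $j-1728=c_6^2/\Delta\geq0$. So the condition on $w(\Gamma_m)$ cannot be dropped.

Finally, let the alternating group $\mathfrak A_4$ act on $\mathbb A^2_{\mathbb R}$ by rotations, through its quotient $\mathbb Z/3$. The stabilizers are $\mathfrak A_4$ and $(\mathbb Z/2)^2$, so $f_{\mathbb R}$ is open for $[\mathbb A^2/\mathfrak A_4]$. Its fibre has two points over the origin, and four points over the image of a non-zero real vector. So the condition on Poincaré series cannot be dropped from part 3.
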